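\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\term}[1]{{\bfseries\upshape #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathrm{fl}}

\title[Analyticity of the entropy]{Zero-free Green functions and analyticity of the entropy on relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a non-elementary group which is hyperbolic relative to virtually abelian subgroups, the entropy of a finitely supported admissible random walk is an analytic function of the step distribution. The main step is a zero-free region, uniform over the group, for the Green function with complex weights.
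\end{abstract}

\maketitle

\section{Introduction}

The entropy of a random walk on a group $\Gamma$ goes back to Avez \cite{Av}. If $p$ is the step distribution, it is the limit
$$h(p)=-\lim_{n\to\infty}\frac1n\sum_{g\in\Gamma}p^{*n}(g)\log p^{*n}(g).$$
We always assume that $p$ is supported in a fixed finite set $S$, and that it is admissible, i.e.\ that its support generates $\Gamma$ as a semigroup.

The problem of the regularity of $h$ as a function of $p$ was raised by Erschler and Kaimanovich \cite{EK}, who proved continuity on hyperbolic groups; see \cite{GL} for a survey. Ledrappier proved that $h$ is analytic on free groups \cite{L1} and Lipschitz on hyperbolic groups \cite{L2}. Mathieu \cite{Ma} improved this to $C^1$, and Gou\"ezel \cite{Go} proved analyticity on all non-elementary hyperbolic groups.

Much less is known for other groups. Gilch \cite{Gi} found formulas for the entropy on a free product when the steps lie in the factors. On acylindrically hyperbolic groups, Mathieu and Sisto \cite{MS} obtained first order results, among them the local Lipschitz continuity of $h$. Analyticity has remained open already for the fundamental group of a cusped hyperbolic $3$-manifold. The proof in \cite{Go} rests on the fact that the Martin kernel loses memory exponentially fast along every geodesic of the group. Along a parabolic subgroup $\Z^2$ this is no longer true.

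Here we prove that $h$ is analytic on every non-elementary group which is hyperbolic relative to virtually abelian subgroups (theorem \ref{thm:entropy}). No symmetry of $p$ is required. Besides hyperbolic groups, this class contains the non-elementary geometrically finite groups of isometries of the real hyperbolic space $\HH^n$, in particular all lattices, and the non-abelian limit groups. The result is deduced from a statement about complex weights $q\in\C^S$: there is one neighbourhood of $p$ on which none of the Green functions $G_q(x,y)$, $x,y\in\Gamma$, vanishes (theorem \ref{thm:zerofree}).

Section \ref{sec:groups} collects the geometry that we need: the Floyd metric, the projections on parabolic subgroups, and the decomposition of a geodesic into a chain of elementary pieces.

Section \ref{sec:positive} deals with positive weights. It contains the relative Ancona inequality of Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY}, and the exponential decay of cross-ratios of the Green function along a chain. Estimates of both kinds are known. We prove them because we need them uniformly, for non-symmetric weights whose mass may exceed $1$.

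In section \ref{sec:parabolic} we study complex weights near one parabolic subgroup. Following Dussaule, Gekhtman, Gerasimov and Potyagailo \cite{DGGP}, we induce the walk on a thick neighbourhood of the subgroup. A saddle point computation then shows that the Green function does not vanish there.

Section \ref{sec:zeros} contains the main new argument. We bound the complex Green function from above by the product of its values on the pieces of a chain, losing one constant factor for each piece, whatever its length. Then we show that this upper bound and the decay of the real cross-ratios exclude zeros.

In section \ref{sec:entropy} we prove that the entropy is analytic. As a corollary, so is the dimension of the harmonic measure of a geometrically finite group.

\section{Relatively hyperbolic groups and chains}\label{sec:groups}

Among the equivalent definitions of relative hyperbolicity (see \cite{Bo,Hr}) we use the following. The finitely generated group $\Gamma$ acts properly by isometries on a proper geodesic hyperbolic space $X$. There is an invariant family of horoballs, centred at the parabolic points and at mutual distance at least $1$, and the action is cocompact on the complement of their union. Let $H_1,\dots,H_\ell$ represent the orbits of horoballs. Their stabilizers $P_1,\dots,P_\ell$ are the \term{parabolic subgroups}, and we put $P_0=\{1\}$.

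Throughout the paper the groups $P_i$ are virtually abelian and $\Gamma$ is \term{non-elementary}, i.e.\ $\partial X$ is infinite. In particular $\Gamma$ is not amenable.

Let $S$ be a finite generating set and $d$ the word metric of $S\cup S^{-1}$. Fix $o\in X$ outside the horoballs. For $x,y,w\in\Gamma$ we write
$$|x-y|=d_X(xo,yo),\qquad (x|y)_w=\tfrac12\big(|x-w|+|y-w|-|x-y|\big),$$
and we use the same notation for points of $X$. Let $\delta$ be such that $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ in $X$, and let $L=\max_{s\in S}|1-s|$. Then $|x-y|\le L\,d(x,y)$. By properness, a bound on $|x-y|$ also gives a bound on $d(x,y)$.

Choose $D_0$ such that the complement of the horoballs lies within distance $D_0$ of $\Gamma o$. Only finitely many horoballs come within $D_0$ of $o$. Hence there is a finite set $E_0\subset\Gamma$ such that
\begin{equation}\label{eq:coset}
d_X(xo,gH_i)\le D_0\quad\Longrightarrow\quad x\in gP_iE_0 .
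\end{equation}

Let $0<\lambda_0<1$ and $w\in\Gamma$. Give length $\lambda_0^n$ to each edge of the Cayley graph at word distance $n$ from $w$. The resulting path metric $\fl_w$ is the \term{Floyd metric}. The completion of $(\Gamma,\fl_w)$ is compact.

\begin{theorem}[Gerasimov]
There is $\lambda_0<1$ such that the orbit map $\Gamma\to X$ extends to a continuous map from the Floyd completion to $X\cup\partial X$.
\end{theorem}
\begin{proof}
This is the Map theorem of \cite{Ge}.
\end{proof}

We fix such a $\lambda_0$.

\begin{corollary}\label{cor:floyd}
For every $D'$ there is $c>0$ such that $\fl_w(x,y)\ge c$ whenever $x\ne y$ and $(x|y)_w\le D'$.
\end{corollary}
\begin{proof}
We may take $w=1$. If $x_n\neq y_n$ and $\fl_1(x_n,y_n)\to0$, both sequences leave every finite set, and along a subsequence they have the same limit in the Floyd completion. Then $x_no$ and $y_no$ have the same limit in $\partial X$, so $(x_n|y_n)_1\to\infty$.
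\end{proof}

Let $P=P_i$, $i\ge1$. For $a\in\Gamma$ let $\pi a\in P$ minimize $|a-\pi a|$. We choose this \term{projection} so that it is $P$-equivariant and is the identity on $P$.

\begin{lemma}\label{lem:proj}
There are constants $R$ and $D_1$ with the following properties.
\begin{enumerate}
\item If $d(\pi a,\pi b)\ge R$, then $(a|b)_{\pi a}\le D_1$.
\item If $d(a,b)\le1$, then $d(\pi a,\pi b)<R$. In particular $P$ is finitely generated and undistorted in $\Gamma$.
\item For every $D'$ there is $R'$ such that, if $g,g'\in P$, $d(g,g')\ge R'$ and $(a|g')_g\le D'$, then $d(\pi a,g)\le R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:coset}, $\partial H_i$ lies in a bounded neighbourhood of $Po$. Hence $|a-\pi a|\le d_X(ao,H_i)+O(1)$. Let $g\in P$. The orbit $Po$ is at constant distance from the quasi-convex set $H_i$, so a geodesic from $(\pi a)o$ to $go$ stays in a bounded neighbourhood of $H_i$. Its distance from $ao$, which is $(\pi a|g)_a+O(1)$, is therefore at least $|a-\pi a|-O(1)$. Thus there is $c$ such that, for all $a\in\Gamma$ and $g\in P$,
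$$(a|g)_{\pi a}\le c,\qquad\text{or equivalently}\qquad (a|\pi a)_g\ge|g-\pi a|-c .$$
It follows that
$$c\ge(a|\pi b)_{\pi a}\ge\min\{(a|b)_{\pi a},\ |\pi a-\pi b|-c\}-\delta .$$
If $|\pi a-\pi b|>2c+\delta$, we get $(a|b)_{\pi a}\le c+\delta$, and then $|a-b|\ge|\pi a-\pi b|-4c-2\delta$. This proves (1) and the first part of (2). The second part follows by projecting paths of the Cayley graph.

In (3) we have $D'\ge\min\{|g-\pi a|-c,\ (\pi a|g')_g\}-\delta$. The limit set of $P$ is one point, so the right hand side tends to infinity when $d(g,\pi a)$ and $d(g,g')$ both do.
\end{proof}

Put $D_*=D_0+L$ and $D=3\delta+D_*+D_0$, and let $B>2D_*+\delta$. A sequence $w_0,\dots,w_m$ in $\Gamma$ is \term{$B$-aligned} if there are a geodesic $\gamma:[0,T]\to X$ and times $t_k\in[0,T]$ with
$$d_X(w_ko,\gamma(t_k))\le D_0,\qquad t_{k+1}-t_k\ge B .$$
The \term{level} of $z\in\Gamma$ is $t(z)=(zo\,|\,\gamma(T))_{\gamma(0)}$. It changes by at most $L$ along an edge of the Cayley graph, and $|t(w_k)-t_k|\le D_0$.

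\begin{lemma}\label{lem:level}
If $t(a)\le t_k+D_*$, $t(b)\ge t_k-D_*$ and $t(b)-t(a)>\delta$, then $(a|b)_{w_k}\le D$.
\end{lemma}
\begin{proof}
Choose $t\in[t(a),t(b)]$ within $D_*$ of $t_k$, and put $z=\gamma(t)$. With base point $\gamma(0)$, hyperbolicity gives $(a|z)\ge t(a)-\delta$, $(b|z)\ge t-\delta$ and $(a|b)\le t(a)+\delta$. Hence $(a|b)_z=(a|b)+t-(a|z)-(b|z)\le3\delta$. Finally $d_X(z,w_ko)\le D_*+D_0$.
\end{proof}

Note that $D$ does not depend on $B$.

\begin{lemma}\label{lem:chain}
Given $B$, there is a finite symmetric set $E\ni1$ with the following property. If $|x-y|<B$, then $x^{-1}y\in E$. Otherwise there is a $B$-aligned sequence $x=w_0,\dots,w_m=y$ such that $w_k^{-1}w_{k+1}\in\bigcup_{i=0}^\ell EP_iE$ for all $k$.
\end{lemma}
\begin{proof}
The first assertion follows from properness. Let $\gamma:[0,T]\to X$ be a geodesic from $xo$ to $yo$, with $T\ge B$. Let $J$ be the closed set of times at which $\gamma$ is within $D_0$ of $\Gamma o$. Put $t_0=0$. Given $t_k\le T-B$, let $t'$ be the least point of $J$ with $t'\ge t_k+B$. If $t'\le T-B$ put $t_{k+1}=t'$; otherwise put $t_{k+1}=T$ and stop. Choose $w_k$ with $w_ko$ within $D_0$ of $\gamma(t_k)$, taking $x$ and $y$ at the two ends.

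Apart from two intervals of length at most $B$ with end points in $J$, the interval $[t_k,t_{k+1}]$ consists of at most one component of the complement of $J$. On such a component $\gamma$ stays in one horoball. The claim now follows from \eqref{eq:coset} and properness.
\end{proof}

The value of $B$ will be fixed in proposition \ref{prop:cross}. The elements of $\bigcup_i EP_iE$ are called \term{elementary}. A \term{chain} is a $B$-aligned sequence whose increments $w_k^{-1}w_{k+1}$ are elementary.

\section{Green functions with positive weights}\label{sec:positive}

From now on $p$ is a fixed admissible probability measure with support contained in $S$. For $\eps>0$ consider the polydisc and the real box
$$\DD(\eps)=\{q\in\C^S\ :\ |q(s)-p(s)|\le\eps\text{ for all }s\},\qquad \II(\eps)=\prod_{s\in S}[p(s),p(s)+\eps].$$

A \term{path} of length $n\ge0$ is a sequence $x_0,\dots,x_n$ with $x_{i-1}^{-1}x_i\in S$. Its \term{weight} is $\prod_i q(x_{i-1}^{-1}x_i)$. The \term{Green function}
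$$G_q(x,y)=\sum_{n\ge0}q^{*n}(x^{-1}y)$$
is the total weight of the paths from $x$ to $y$.

As $\Gamma$ is not amenable and $p$ is admissible, convolution by $p$ has spectral radius less than $1$ on $\ell^2(\Gamma)$. Fix $\eps_0>0$ such that the same holds for the weight $p_+(s)=p(s)+\eps_0$, $s\in S$. Each $P_i$ is amenable, so $\ell^2(\Gamma/P_i)$ is weakly contained in $\ell^2(\Gamma)$. Taking matrix coefficients we find $\rho<1$ such that
\begin{equation}\label{eq:decay}
p_+^{*n}(xP_iy)\le C\rho^n\qquad(x,y\in\Gamma,\ 0\le i\le\ell).
\end{equation}
Here and below $C$ is a constant which may change from line to line. It never depends on $q$, on the group elements or on the chain under consideration.

We write $G_+=G_{p_+}$. By \eqref{eq:decay}, $G_q(x,y)$ is holomorphic near $\DD(\eps_0)$, and on this polydisc
\begin{equation}\label{eq:upper}
|G_q(x,y)|\le G_+(x,y)\le C\rho^{d(x,y)}.
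\end{equation}

In the rest of this section $q\in\II(\eps_0)$ and $G=G_q$. Adding fixed paths at the two ends of a path, we get from admissibility a constant $K$ with
\begin{equation}\label{eq:harnack}
G(x',y')\le e^{K(d(x,x')+d(y,y'))}G(x,y),\qquad G(x,y)\ge e^{-Kd(x,y)}.
\end{equation}
The paths from $x$ to $y$ which visit $w$ have total weight
\begin{equation}\label{eq:visit}
G(x,w)G(w,y)/G(1,1)\le G(x,y).
\end{equation}

The reverse inequality is due to Ancona \cite{An} for hyperbolic groups. Its extension by means of the Floyd metric, which we follow, is due to \cite{GGPY}.

\begin{proposition}\label{prop:ancona}
For every $D'$ there is $C$ such that, if $q\in\II(\eps_0)$ and $(x|y)_w\le D'$, then
$$G(x,y)\le C\,G(x,w)G(w,y).$$
\end{proposition}
\begin{proof}
Take $w=1$. If $x=y$ then $d(1,x)$ is bounded, and \eqref{eq:harnack} suffices. Let $V_n$ be the word ball of radius $n$. Let $Q(n,c)$ be the supremum of $G(x,y)/(G(x,1)G(1,y))$ over $q\in\II(\eps_0)$ and $x,y\in V_n$ with $\fl_1(x,y)\ge c$. By corollary \ref{cor:floyd} it is enough to bound $Q(n,c)$ independently of $n$, for each $c>0$.

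Choose $\Lambda$ with $\rho^\Lambda\le e^{-4K-1}$, and put $c_n=\Lambda n\lambda_0^n$. Let $x,y\in V_{2n}$ with $\fl_1(x,y)\ge c>c_n$. The paths from $x$ to $y$ longer than $\Lambda n$ have total weight at most $C\rho^{\Lambda n}\le Ce^{-n}G(x,1)G(1,y)$. In any other path, the edges not contained in $V_n$ have total Floyd length at most $c_n$. So the path meets $V_n$, and its first and last points $x',y'$ in $V_n$ satisfy $\fl_1(x',y')\ge c-c_n$.

Let $U(x,x')$ and $U'(y',y)$ be the total weights of the paths which meet $V_n$ only at their last, respectively first, point. We have $\sum_{x'}U(x,x')G(x',1)=G(x,1)$ and $\sum_{y'}G(1,y')U'(y',y)=G(1,y)$. Estimating $G(x',y')$ by the definition of $Q$, we obtain
$$Q(2n,c)\le Ce^{-n}+Q(n,c-c_n).$$
Choose $n_0$ with $\sum_{j\ge0}c_{2^jn_0}<c$. By iteration, $Q(2^jn_0,c)\le C+Q(n_0,0)$ for all $j$.
\end{proof}

The next estimate is a form of the strong Ancona inequality, see \cite{INO,DG}. The proof uses the exchange of tails of Karlin and McGregor \cite{KM}.

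\begin{proposition}\label{prop:cross}
If $B$ is large enough, there are $\kappa<1$ and $C$ with the following property. Let $w_0,\dots,w_m$ be $B$-aligned, and let $j-i\ge2$. If $t(a),t(a')\le t_i+D_*$ and $t(b),t(b')\ge t_j-D_*$, then for all $q\in\II(\eps_0)$
$$\left|\log\frac{G(a,b)\,G(a',b')}{G(a,b')\,G(a',b)}\right|\le C\kappa^{j-i}.$$
\end{proposition}
\begin{proof}
Let $\mathbf P_z^b$ be the probability on the paths from $z$ to $b$ which is proportional to the weight. Given the part of the path up to a stopping time, ending at $z'$, the remaining part has law $\mathbf P^b_{z'}$.

Let $i\le k\le j-2$ and $t(z)\le t_k+D_*$. Run a path of law $\mathbf P_z^b$ until it is at $w_k$ or at a level at least $t_{k+1}$. This occurs, because $t(b)\ge t_{k+1}$. We call this the $k$-th stage. We claim that it ends at $w_k$ with probability bounded below.

By \eqref{eq:visit}, lemma \ref{lem:level} and proposition \ref{prop:ancona}, the whole path visits $w_k$ with probability at least $2c$, where $c>0$ does not depend on $B$. Suppose that the stage ends at $z'\ne w_k$. By lemma \ref{lem:level}, both $(w_k|z')_{w_{k+1}}$ and $(w_k|b)_{w_{k+1}}$ are at most $D$. Apply proposition \ref{prop:ancona} twice at $w_{k+1}$, and then \eqref{eq:visit} and \eqref{eq:upper}. The probability of a later visit to $w_k$ is seen to be
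$$\frac{G(z',w_k)G(w_k,b)}{G(1,1)G(z',b)}\le C\,G(w_{k+1},w_k)G(w_k,w_{k+1})\le C\rho^{2(B-2D_0)/L},$$
with $C$ independent of $B$. We fix $B$ so large that this is at most $c$. Then the stage ends at $w_k$ with probability at least $c$. In any case it ends at a level at most $t_{k+1}+D_*$, so the next stage can start.

Take two independent paths of laws $\mathbf P_a^b$ and $\mathbf P_{a'}^{b'}$, and run the stages $i,\dots,j-2$ for each. Call the pair successful if, for some $k$, both $k$-th stages end at $w_k$. The probability of failure is at most $(1-c^2)^{j-i-1}$. The stopping rules do not involve $b$ or $b'$. Hence exchanging the tails at the first success is a weight preserving injection from the successful pairs to the pairs of paths from $a$ to $b'$ and from $a'$ to $b$. Therefore
$$\big(1-(1-c^2)^{j-i-1}\big)G(a,b)G(a',b')\le G(a,b')G(a',b).$$
The same holds with $b$ and $b'$ interchanged, and we can take $\kappa=1-c^2$.
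\end{proof}

The constant $B$, and with it the set $E$ of lemma \ref{lem:chain}, are now fixed.

\section{Complex weights along a parabolic subgroup}\label{sec:parabolic}

Let $P=P_i$ with $i\ge1$, and let $\pi$ and $R$ be as in lemma \ref{lem:proj}. For $\eta>0$ put $N=\{z\in\Gamma : d(z,P)\le\eta\}$. The group $P$ has finitely many orbits in $N$, so $d(z,\pi z)$ is bounded on $N$. Let $G_+^N(a,b)$ be the total $p_+$-weight of the paths from $a$ to $b$ with no interior point in $N$.

For $a,b\in N$, the next lemma says that the walk induced on $N$ has large exponential moments, as in \cite{DGGP}.

\begin{lemma}\label{lem:excursion}
Let $M>0$. For every large enough $\eta$ there is $C$ such that
$$G_+^N(a,b)\le Ce^{-Md(\pi a,\pi b)}\,G_+(a,\pi a)\,G_+(\pi b,b)$$
whenever $d(\pi a,\pi b)\ge10R$, or $a\in N$, or $b\in N$.
\end{lemma}
\begin{proof}
Put $l=d(\pi a,\pi b)$. If $l<10R$ and one of the points is in $N$, use \eqref{eq:harnack}.

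Let $l\ge10R$ and consider a path counted in $G_+^N(a,b)$. Let $a'$ be its first point with $d(\pi a,\pi a')\ge R$, and $b'$ its last point with $d(\pi b,\pi b')\ge R$. By lemma \ref{lem:proj}(2) both distances are less than $2R$. Hence $a'$ comes before $b'$, both are interior points, and $d(\pi a',\pi b')\ge l-4R$. For the same reason, the part from $a'$ to $b'$ contains at least $(l-5R)/2R\ge l/4R$ consecutive pieces whose ends $z,z'$ satisfy $d(\pi z,\pi z')\ge R$.

For each piece, lemma \ref{lem:proj}(1) and corollary \ref{cor:floyd} give $\fl_{\pi z}(z,z')\ge c$, with $c>0$ independent of $\eta$. Each of its edges has Floyd length at most $\lambda_0^\eta$. So the part from $a'$ to $b'$ has length at least $\Lambda l$, where $\Lambda=c\lambda_0^{-\eta}/4R$.

By lemma \ref{lem:proj}(1) and proposition \ref{prop:ancona},
$$G_+(a,a')\le CG_+(a,\pi a)G_+(\pi a,a'),\qquad G_+(b',b)\le CG_+(b',\pi b)G_+(\pi b,b).$$
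Summing over $a'$, $b'$ and the middle part, we are left with paths from $\pi a$ to $\pi b$ of length at least $\Lambda l$, with two marked times. By \eqref{eq:decay},
$$G_+^N(a,b)\le C\,G_+(a,\pi a)\,G_+(\pi b,b)\sum_{n\ge\Lambda l}(n+1)^2\rho^n .$$
The sum is at most $C\rho^{\Lambda l/2}$, and $\Lambda\to\infty$ as $\eta\to\infty$.
\end{proof}

Fix a subgroup of finite index of $P$ isomorphic to $\Z^r$, with basis $\mathbf e_1,\dots,\mathbf e_r$. Put $K_1=K\max_jd(1,\mathbf e_j)$ and $K_2=K_1+1$. Since $P$ is undistorted, we can choose $M$ with
\begin{equation}\label{eq:M}
\sum_{v\in\Z^r}e^{K_2\|v\|_1-Md(1,v)}<\infty .
\end{equation}
Then we fix $\eta$ so large that lemma \ref{lem:excursion} holds for this $M$, and that $E\subset N$. It matters that $K_2$ was chosen before $\eta$.

Let $n_1=1,n_2,\dots$ represent the finitely many orbits of $\Z^r$ in $N$, and write $G_q^{\alpha\beta}(v)=G_q(n_\alpha,vn_\beta)$. For positive weights the asymptotics of these functions go back to Ney and Spitzer \cite{NS} and Dussaule \cite{Du}. For complex weights we use a residue followed by a saddle point, as in \cite{PW}.

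\begin{proposition}\label{prop:flat}
There are $\eps_1\in(0,\eps_0)$ and $C$ such that, for all $q\in\DD(\eps_1)$, all $v,v'\in\Z^r$ and all indices,
$$0<|G_q^{\alpha'\beta'}(v')|\le Ce^{K_2\|v'-v\|_1}\,|G_q^{\alpha\beta}(v)|.$$
\end{proposition}
\begin{proof}
\emph{The induced kernel.} For $z,z'\in N$ let $T_q(z,z')$ be the total weight of the paths of positive length from $z$ to $z'$ with no interior point in $N$. On $N\times N$ we have $G_q=\sum_nT_q^n$. By lemma \ref{lem:excursion} and \eqref{eq:M}, the finite matrix
$$\widehat T_q(u)_{\alpha\beta}=\sum_{v\in\Z^r}T_q(n_\alpha,vn_\beta)\,e^{u\cdot v}$$
is holomorphic for $q$ near $p$ and $\|\Re u\|_\infty<K_2$.

For real $u$ the matrix $\widehat T_p(u)$ is non-negative and irreducible. Let $\lambda(u)$ be its Perron eigenvalue. Call a loop a non-empty sequence of $T_p$-transitions from $1$ to some $v\in\Z^r$. By admissibility every $v$, including $0$, is the displacement of a loop. This has two consequences.

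First, the Hessian of $\log\lambda$ is positive definite. Indeed, its value on $\zeta\in\R^r$ is the asymptotic variance of the additive functional $\zeta\cdot v$ over a finite irreducible Markov chain. It vanishes only if $\zeta\cdot v=c+f(\beta)-f(\alpha)$ on all transitions $n_\alpha\to vn_\beta$, for some $c$ and $f$. A loop of displacement $0$ then gives $c=0$, and the other loops give $\zeta=0$.

Second, let $\lambda(u)=1$ and $\theta\in\R^r\setminus2\pi\Z^r$. Then $I-\widehat T_p(u+i\theta)$ is invertible. Indeed, if $\phi\neq0$ is in its kernel, then $|\phi|\le\widehat T_p(u)|\phi|$, so equality holds and $|\phi|$ is a Perron vector. Equality in the triangle inequality gives $e^{i\theta\cdot v}\phi_\beta/|\phi_\beta|=\phi_\alpha/|\phi_\alpha|$ on all transitions. Hence $e^{i\theta\cdot v}=1$ on all loops, which is impossible.

The series $\sum_vG_p^{\alpha\beta}(v)e^{u\cdot v}$ converge exactly when $\lambda(u)<1$. By \eqref{eq:decay} they converge at $u=0$. By \eqref{eq:harnack}, applied to the multiples of the $\mathbf e_j$, they diverge if $\|u\|_\infty>K_1$. So $\{\lambda\le1\}$ is a compact convex set in the cube $\|u\|_\infty\le K_1$, and $\nabla\lambda\ne0$ on its boundary.

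\emph{The residue.} Fix a unit vector $\omega^0$. Let $u^0$ be the point where $\lambda=1$ and $\nabla\lambda$ is a positive multiple of $\omega^0$. After permuting the coordinates and changing a sign, we have $\omega_1^0>0$. Write $u=(u_1,\tilde u)$, and similarly for other vectors. If $r=1$, the variables with a tilde are absent.

Near $(p,u^0)$ the Perron eigenvalue and its projector extend to holomorphic functions $\lambda_q(u)$ and $\Pi_q(u)$. The equation $\lambda_q(u)=1$ has a holomorphic solution $u_1=f_q(\tilde u)$. At $\tilde u^0$ we have $\omega_1^0\nabla f_p+\tilde\omega^0=0$, and the Hessian of $f_p$ is negative definite.

Consider $(I-\widehat T_q(u_1,\tilde u^0+i\tilde\theta))^{-1}$ as a function of $u_1$ modulo $2\pi i$, for $\tilde\theta\in[-\pi,\pi]^{r-1}$. By the invertibility just proved and by compactness, we can choose small positive numbers $\sigma,b,\sigma'$, in this order and with $\sigma'<\sigma$, such that $\lambda(u_1,\tilde u^0)<1$ for $u_1^0-\sigma\le u_1<u_1^0$, and such that for $q$ near $p$:
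\begin{itemize}
\item if $\|\tilde\theta\|_\infty\le b$, the only singularity with $|\Re u_1-u_1^0|\le\sigma$ is a simple pole at $f_q(\tilde u^0+i\tilde\theta)$, in the interior of this strip;
\item if $\|\tilde\theta\|_\infty\ge b$, there is no singularity with $-\sigma\le\Re u_1-u_1^0\le\sigma'$.
\end{itemize}
For $q$ near $p$, the matrix series $\sum_vG_q(v)e^{u\cdot v}$ converges absolutely to $(I-\widehat T_q(u))^{-1}$ on $\Re u=(u_1^0-\sigma,\tilde u^0)$. Apply Fourier inversion there, and move the $u_1$-contour to the right side of the relevant strip. With $\omega=v/\|v\|_2$ near $\omega^0$ and $\tilde u=\tilde u^0+i\tilde\theta$, we get
$$G_q(v)=\frac1{(2\pi)^{r-1}}\int_{\|\tilde\theta\|_\infty\le b}A_q(\tilde u)\,e^{-\|v\|_2\,\varphi(\tilde u)}\,d\tilde\theta+O\big(e^{-u^0\cdot v-\sigma'v_1}\big).$$
Here $\varphi(\tilde u)=\omega_1f_q(\tilde u)+\tilde\omega\cdot\tilde u$, and $A_q$ is the value of $\Pi_q/\partial_1\lambda_q$ at the pole. All the entries of $A_p(\tilde u^0)$ are positive.

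\emph{The saddle point.} For $(q,\omega)=(p,\omega^0)$ the function $\varphi$ has a non-degenerate critical point at $\tilde u^0$, with value $u^0\cdot\omega^0$. If $b$ was chosen small enough, $\Re\varphi$ is a strongly convex function of $\tilde\theta$ on the cube of integration. For nearby $(q,\omega)$ there is a nearby critical point, and the critical value $\psi(q,\omega)$ is analytic.

Translate the cube so that it is centred at this critical point. On the new cube $\Re(\varphi-\psi)\ge c\|\tilde\theta\|_2^2$, and on the sides swept by the translation $\Re(\varphi-\psi)\ge c$, for some $c>0$. By Cauchy's theorem, the translation changes the integral by a term exponentially smaller than $e^{-\|v\|_2\Re\psi}$. The error term above is also exponentially smaller, because $\Re\psi$ is close to $u^0\cdot\omega$. Rescaling $\tilde\theta$ by $\|v\|_2^{-1/2}$ and using dominated convergence, we find
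$$G_q^{\alpha\beta}(v)=\|v\|_2^{-(r-1)/2}\,e^{-\|v\|_2\,\psi(q,\omega)}\big(c^{\alpha\beta}(q,\omega)+o(1)\big)\qquad(v\to\infty),$$
uniformly for $(q,\omega)$ near $(p,\omega^0)$. The functions $c^{\alpha\beta}$ are continuous, and positive at $(p,\omega^0)$.

\emph{Conclusion.} The function $v\mapsto\|v\|_2\,\psi(q,v/\|v\|_2)$ has bounded gradient. Cover the sphere with finitely many of the neighbourhoods just found, and treat the finitely many remaining $v$ by continuity. We obtain a polydisc on which no $G_q^{\alpha\beta}(v)$ vanishes, and on which the ratios
$$G_q^{\alpha'\beta'}(v)/G_q^{\alpha\beta}(v),\qquad G_q^{11}(v\pm\mathbf e_j)/G_q^{11}(v)$$
are uniformly bounded. At $q=p$ the ratios of the second kind are at most $e^{K_1}$, by \eqref{eq:harnack}. By Cauchy's estimates, their modulus is at most $e^{K_2}$ on a smaller polydisc $\DD(\eps_1)$. The statement follows.
\end{proof}

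We take the same $\eps_1$ for $P_1,\dots,P_\ell$. If $w^{-1}w'\in EPE$, a left translation moves both $w$ and $w'$ into $N$. The set $EP_0E$ is finite. So, after decreasing $\eps_1$,
\begin{equation}\label{eq:elementary}
G_q(w,w')\ne0\qquad\text{if $q\in\DD(\eps_1)$ and $w^{-1}w'$ is elementary.}
\end{equation}

\begin{proposition}\label{prop:onestep}
Let $w^{-1}w'$ be elementary, and suppose that $(a|w')_w$, $(w|b)_{w'}$ and $(a|b)_w$ are at most $D$. Then for all $q\in\DD(\eps_1)$
$$|G_q(a,b)|\le C\,G_+(a,w)\,|G_q(w,w')|\,G_+(w',b).$$
\end{proposition}
\begin{proof}
If $d(w,w')$ is bounded, then $|G_q(w,w')|$ is bounded below by \eqref{eq:elementary}, and the inequality follows from \eqref{eq:upper}, proposition \ref{prop:ancona} and \eqref{eq:harnack}. So we may assume that $d(w,w')$ is large, and that $w=vn_\alpha$ and $w'=v'n_\beta$ lie in $N$, for one of the parabolic subgroups $P$.

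By lemma \ref{lem:proj}(3), applied to $\pi w$ and $\pi w'$ in both orders, $d(\pi a,w)$ and $d(\pi b,w')$ are bounded. In particular $d(\pi a,\pi b)\ge10R$. Cutting a path at its first and last points in $N$, we get
$$|G_q(a,b)|\le G_+^N(a,b)+\sum_{z,z'\in N}G_+^N(a,z)\,|G_q(z,z')|\,G_+^N(z',b).$$
Write $z=(v+y)n_{\alpha'}$ and $z'=(v'+y')n_{\beta'}$. By lemma \ref{lem:excursion} and \eqref{eq:harnack},
$$G_+^N(a,z)\le Ce^{-Md(1,y)}G_+(a,w),\qquad G_+^N(z',b)\le Ce^{-Md(1,y')}G_+(w',b).$$
By proposition \ref{prop:flat}, $|G_q(z,z')|\le Ce^{K_2(\|y\|_1+\|y'\|_1)}|G_q(w,w')|$. So \eqref{eq:M} gives the required bound for the sum.

The first term is at most $Ce^{-Md(1,v'-v)}G_+(a,w)G_+(w',b)$. By \eqref{eq:M}, and by proposition \ref{prop:flat} applied to $G^{11}_q(0)$ and $G_q^{\alpha\beta}(v'-v)$, we have
$$e^{-Md(1,v'-v)}\le Ce^{-K_2\|v'-v\|_1}\le C|G_q(w,w')|.$$
This completes the proof.
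\end{proof}

\section{Absence of zeros}\label{sec:zeros}

We first extend proposition \ref{prop:onestep} to a whole chain. A decomposition at stopping times would produce Green functions of subsets of $\Gamma$, for which we have no estimates with complex weights. We use instead the geometric resolvent identity, familiar from the theory of Schr\"odinger operators, in a form which involves only $G_q$.

\begin{proposition}\label{prop:product}
For every chain $w_0,\dots,w_m$ with $m\geq1$ and every $q\in\DD(\eps_1)$,
$$|G_q(w_0,w_m)|\le C^m\prod_{k=0}^{m-1}|G_q(w_k,w_{k+1})|.$$
\end{proposition}
\begin{proof}
We show by induction on $k\ge1$ that
\begin{equation}\label{eq:induction}
|G_q(w_0,b)|\le C^k\,G_+(w_k,b)\prod_{l<k}|G_q(w_l,w_{l+1})|\qquad\text{if }t(b)\ge t_k-D_*.
\end{equation}
The case $k=m$, $b=w_m$ gives the statement.

By lemma \ref{lem:level}, proposition \ref{prop:onestep} applies to $(a,w_k,w_{k+1},b)$ whenever $t(a)\le t_k+D_*$ and $t(b)\ge t_{k+1}-D_*$. With $a=w_0$ this proves \eqref{eq:induction} for $k=1$.

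Assume \eqref{eq:induction} for some $k<m$, and let $t(b)\ge t_{k+1}-D_*$. Let $\chi$ be the indicator function of $\{z: t(z)<t_k\}$. Then $\chi(w_0)=1$ and $\chi(b)=0$, so $\sum_i(\chi(x_{i-1})-\chi(x_i))=1$ along every path from $w_0$ to $b$. Multiply by the weight and sum over all paths. By \eqref{eq:decay} the series converges absolutely, and
$$G_q(w_0,b)=\sum_{z\in\Gamma}\sum_{s\in S}G_q(w_0,z)\,q(s)\big(\chi(z)-\chi(zs)\big)\,G_q(zs,b).$$
In a non-zero term the levels of $z$ and $zs$ are within $L$ of $t_k$. So we can apply \eqref{eq:induction} to the first factor and proposition \ref{prop:onestep} to the last. The sum that remains is at most
$$\sum_{z,s}G_+(w_k,z)\,p_+(s)\,G_+(zs,w_k)=\sum_{n}n\,p_+^{*n}(1).$$
This is a finite constant, so \eqref{eq:induction} holds for $k+1$, provided that $C$ was chosen large enough at the start.
\end{proof}

To pass from real to complex weights we use the two-constants theorem.

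\begin{lemma}\label{lem:two}
Let $0<\eps'\le\eps$ and $0<\vartheta<1$. There is $\eps''>0$ with the following property. If $f$ is holomorphic on $\DD(\eps)$, $|f|\le A_1$ on $\DD(\eps)$ and $|f|\le A_0\le A_1$ on $\II(\eps')$, then $|f|\le A_0^{1-\vartheta}A_1^{\vartheta}$ on $\DD(\eps'')$.
\end{lemma}
\begin{proof}
In the disc $|\zeta|<\eps$ slit along $[0,\eps']$, the harmonic measure of the slit tends to $1$ as $\zeta\to0$. Choose $\eps''$ so that it is at least $(1-\vartheta)^{1/|S|}$ for $|\zeta|\le\eps''$. Then apply the maximum principle to $\log(|f|/A_1)$ in one variable after another.
\end{proof}

The next lemma does not involve the group. It is in the spirit of the equivalence between mixing and absence of zeros found by Dobrushin and Shlosman \cite{DS}. However, it does not require the functions to be partition functions of a local interaction.

\begin{lemma}\label{lem:zeros}
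Let $\eps_1>0$, $C_0>1$ and $0<\kappa<1$. There is $\eps>0$, independent of $m$, with the following property. Let $Z_{ij}$, $0\le i\le j\le m$, be holomorphic functions on $\DD(\eps_1)$ such that
\begin{enumerate}
\item $Z_{ii}=Z_{i,i+1}=1$, and $|Z_{ij}|\le C_0^{j-i}$ on $\DD(\eps_1)$;
\item $Z_{ij}\ge1$ on $\II(\eps_1)$;
\item for $j-i\ge2$, the function
$$\Delta_{ij}=\log\frac{Z_{ij}\,Z_{i+1,j-1}}{Z_{i,j-1}\,Z_{i+1,j}}$$
satisfies $|\Delta_{ij}|\le C_0\kappa^{j-i}$ on $\II(\eps_1)$.
\end{enumerate}
Then no $Z_{ij}$ vanishes on $\DD(\eps)$.
\end{lemma}
\begin{proof}
Write $\kappa=e^{-10\tau}$ and $n=j-i$. All logarithms are taken real at $p$, and all the radii below are at most $\eps_1$. By induction on $n$,
\begin{equation}\label{eq:telescope}
\log Z_{ij}=\sum_{i\le k,\ k+2\le l\le j}\Delta_{kl},
\end{equation}
and each value of $l-k$ occurs at most $n$ times in this sum. By (1), (2) and Cauchy's estimates, for every $n_0$ there is $\eps(n_0)>0$ such that on $\DD(\eps(n_0))$
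\begin{equation}\label{eq:short}
Z_{ij}\neq0\quad\text{and}\quad|\Delta_{ij}(q)-\Delta_{ij}(p)|\le\frac{\tau}{2n_0}\qquad\text{if }2\le n\le n_0 .
\end{equation}
Choose $n_0$ with $2C_0\sum_{n>n_0}\kappa^n\le\tau/2$. Then (3), \eqref{eq:telescope} and \eqref{eq:short} give, for all $i,j$,
\begin{equation}\label{eq:goal}
|\log Z_{ij}(q)-\log Z_{ij}(p)|\le\tau n
\end{equation}
on the real box $\II(\eps(n_0))$. We shall extend \eqref{eq:goal} to a polydisc.

For $n\ge2$ consider
$$W_{ij}(q)=\frac{(Z_{ij}Z_{i+1,j-1}-Z_{i,j-1}Z_{i+1,j})(q)}{(Z_{i,j-1}Z_{i+1,j})(p)} .$$
This function is holomorphic on the whole of $\DD(\eps_1)$, where $|W_{ij}|\le2C_0^{2n}$. On $\II(\eps(n_0))$ we have $|W_{ij}|\le Ce^{-8\tau n}$, by (3) and \eqref{eq:goal}. Lemma \ref{lem:two}, with $\vartheta$ small, gives $\eps''$ and $C_1$ such that
\begin{equation}\label{eq:W}
|W_{ij}|\le C_1e^{-6\tau n}\qquad\text{on }\DD(\eps'').
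\end{equation}

Choose $n_1\ge2$ with $4C_1\sum_{n>n_1}e^{-4\tau n}\le\min\{1,\tau/2\}$, and let $\eps=\min\{\eps'',\eps(n_1)\}$. We prove by induction on $n$ that, on $\DD(\eps)$, the function $Z_{ij}$ does not vanish and satisfies \eqref{eq:goal}, and that $|\Delta_{ij}|\le2C_1e^{-4\tau n}$ if $n>n_1$.

For $n\le n_1$ this follows from \eqref{eq:short} and \eqref{eq:telescope}. Let $n>n_1$. By \eqref{eq:W} and the inductive hypothesis,
$$\left|\frac{Z_{ij}\,Z_{i+1,j-1}}{Z_{i,j-1}\,Z_{i+1,j}}-1\right|\le e^{2\tau n}|W_{ij}|\le C_1e^{-4\tau n}\le\frac14\qquad\text{on }\DD(\eps).$$
Hence $Z_{ij}\ne0$ and $|\Delta_{ij}|\le2C_1e^{-4\tau n}$. In \eqref{eq:telescope}, the terms with $l-k\le n_1$ change by at most $\tau n/2$ in total between $p$ and $q$, and so do the terms with $l-k>n_1$. This gives \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:zerofree}
There are $\eps_2\in(0,\eps_0)$ and $C$ such that, for all $q\in\DD(\eps_2)$ and all $x,y\in\Gamma$,
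$$G_q(x,y)\ne0\qquad\text{and}\qquad|\log G_q(x,y)|\le C\big(1+d(x,y)\big),$$
where the logarithm is the holomorphic branch which is real at $p$.
\end{theorem}
\begin{proof}
By \eqref{eq:elementary} and lemma \ref{lem:chain}, to prove the first assertion we may assume that $x$ and $y$ are joined by a chain $w_0,\dots,w_m$. Put $F_q=G_q/G_q(1,1)$ and
$$Z_{ij}(q)=F_q(w_i,w_j)\Big/\prod_{k=i}^{j-1}F_q(w_k,w_{k+1}).$$
These functions are holomorphic on $\DD(\eps_1)$ by \eqref{eq:elementary}. We check the hypotheses of lemma \ref{lem:zeros}, with constants independent of the chain.

Condition (1) follows from proposition \ref{prop:product}, applied to the chain $w_i,\dots,w_j$. Condition (2) follows from \eqref{eq:visit}. In $\Delta_{ij}$ the normalizing factors cancel, and we get the cross-ratio of proposition \ref{prop:cross} for $a=w_i$, $a'=w_{i+1}$, $b=w_j$, $b'=w_{j-1}$. This gives (3) for $j-i\ge4$. For $j-i\le3$ it follows from (1) and (2). Hence $Z_{0m}$, and with it $G_q(x,y)$, does not vanish on a polydisc $\DD(\eps)$ independent of $x$ and $y$.

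On this polydisc $\Re\log G_q(x,y)\le C$ by \eqref{eq:upper}, while $\log G_p(x,y)\ge-Kd(x,y)$. The Borel--Carath\'eodory inequality, on each disc through $p$, gives the second assertion with $\eps_2=\eps/2$.
\end{proof}

\section{Analyticity of the entropy}\label{sec:entropy}

The entropy is related to the Green function by the following result.

\begin{theorem}[Blach\`ere, Ha\"issinsky, Mathieu]\label{thm:BHM}
If a probability measure $q$ on a countable group has finite entropy and defines a transient random walk, then
$$h(q)=-\lim_{n\to\infty}\frac1n\sum_gq^{*n}(g)\log G_q(1,g).$$
\end{theorem}
\begin{proof}
This is the main theorem of \cite{BHM}.
\end{proof}

For each $g\in\Gamma$ with $|1-g|\ge B$, fix a chain from $1$ to $g$, and let $m(g)$ be the number of its increments. For the other $g$, which are elementary, put $m(g)=1$.

\begin{lemma}\label{lem:progress}
There are $\eps_3>0$ and $\rho_1<1$ such that, for all $q\in\DD(\eps_3)$,
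$$\sum_g|q|^{*n}(g)\,\kappa^{m(g)/2}\le C\rho_1^n .$$
\end{lemma}
\begin{proof}
By lemma \ref{lem:level} and proposition \ref{prop:ancona}, $G_+(w_0,w_m)\le C^m\prod_kG_+(w_k,w_{k+1})$ for every chain. By \eqref{eq:decay}, the sum of $G_+(1,g)$ over all elementary $g$ is finite. Hence there is $C_2>1$ with
$$\sum_{m(g)\le m}G_+(1,g)\le C_2^m\qquad(m\ge0).$$
There is $\vartheta<1$ such that $|q|\le\vartheta p_+$ on $\DD(\eps_0/2)$, and then $|q|^{*n}(g)\le\vartheta^nG_+(1,g)$. Choose $\nu>0$ with $\vartheta C_2^\nu<1$. The terms with $m(g)\le\nu n$ contribute at most $(\vartheta C_2^\nu)^n$. The others contribute at most $(1+|S|\eps_3)^n\kappa^{\nu n/2}$, which decays exponentially if $\eps_3\le\eps_0/2$ is small enough.
\end{proof}

\begin{theorem}\label{thm:entropy}
Let $\Gamma$ be a finitely generated non-elementary group, hyperbolic relative to virtually abelian subgroups, and let $S\subset\Gamma$ be finite. Let $p$ be an admissible probability measure supported in $S$. Then there is a holomorphic function on a neighbourhood of $p$ in $\C^S$ which coincides with the entropy on the probability measures of that neighbourhood.
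\end{theorem}
\begin{proof}
Let $n\ge2$ and $\mathbf s=(s_1,\dots,s_n)\in S^n$. Put $x_k=s_1\cdots s_k$ and $q(\mathbf s)=\prod_kq(s_k)$, and define
$$\Delta_{\mathbf s}(q)=\log G_q(1,x_n)+\log G_q(x_1,x_{n-1})-\log G_q(1,x_{n-1})-\log G_q(x_1,x_n).$$
By theorem \ref{thm:zerofree}, $\Delta_{\mathbf s}$ is holomorphic on $\DD(\eps_2)$, and $|\Delta_{\mathbf s}|\le Cn$ there.

Suppose that $m=m(x_n)\ge2$, and consider the chain from $1$ to $x_n$. The levels of $1$ and $x_1$ are at most $t_0+D_*$, and those of $x_n$ and $x_{n-1}$ are at least $t_m-D_*$. So proposition \ref{prop:cross} gives $|\Delta_{\mathbf s}|\le C\kappa^m$ on $\II(\eps_2)$. By lemma \ref{lem:two} with $\vartheta=1/2$, there is $\eps_4\le\min\{\eps_2,\eps_3\}$, independent of $n$ and $\mathbf s$, such that
$$|\Delta_{\mathbf s}|\le Cn\,\kappa^{m(x_n)/2}\qquad\text{on }\DD(\eps_4).$$
This also holds, trivially, when $m(x_n)=1$. By lemma \ref{lem:progress}, the holomorphic functions
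$$b_n(q)=\sum_{\mathbf s\in S^n}q(\mathbf s)\,\Delta_{\mathbf s}(q)$$
satisfy $|b_n|\le Cn\rho_1^n$ on $\DD(\eps_4)$. Thus $\sum_nb_n$ converges uniformly there.

Put $a_n(q)=\sum_gq^{*n}(g)\log G_q(1,g)$. If $q\in\DD(\eps_4)$ is a probability measure, all the logarithms are real, and $b_n=a_n-2a_{n-1}+a_{n-2}$. Hence $a_n-a_{n-1}$ converges, and by theorem \ref{thm:BHM}
$$h(q)=a_0(q)-a_1(q)-\sum_{n\ge2}b_n(q).$$
The right hand side is holomorphic in the interior of $\DD(\eps_4)$.
\end{proof}

Finally, let $\Gamma$ be a non-elementary discrete group of isometries of $\HH^n$. The orbit of a point under an admissible random walk converges almost surely to a point of the sphere at infinity. The law $\nu_p$ of the limit is the \term{harmonic measure}.

\begin{corollary}
Let $\Gamma$ be a finitely generated, non-elementary, geometrically finite group of isometries of $\HH^n$, and let $S$ be a finite set which generates it as a semigroup. Then the Hausdorff dimension of $\nu_p$ is a real analytic function on the simplex of probability measures $p$ with support $S$.
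\end{corollary}
\begin{proof}
The group $\Gamma$ is hyperbolic relative to its maximal parabolic subgroups, which are virtually abelian. So $h(p)$ is analytic by theorem \ref{thm:entropy}. By a theorem of Tanaka \cite{Ta}, $\nu_p$ is exact dimensional, of dimension $h(p)/l(p)$, where $l(p)>0$ is the rate of escape in $\HH^n$. The number $l(p)$ is the top Lyapunov exponent of the walk in $O(n,1)$. It is simple, as the exponents are $l(p),0,\dots,0,-l(p)$. Peres \cite{Pe} proved that, for independent matrices taking finitely many invertible values, a simple top exponent is a real analytic function of the positive probability weights. Hence $h/l$ is analytic.
\end{proof}

\end{document}
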